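\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[a4paper,left=28mm,right=28mm,top=23mm,bottom=23mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Pn}{\mathcal P}
\newcommand{\norm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

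\title[Universality of hulls and Markov's inequality]{Universality of polynomial hulls
and Markov's inequality on semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be any compact set fibered over the unit circle. We prove that the
part of its polynomial hull over the open disk is also the corresponding part
of the hull of a compact totally real algebraic manifold. Over any smaller disk
it is the corresponding part of the hull of a strictly pseudoconvex domain with
smooth algebraic boundary. In particular, the linear sections of hulls of
semialgebraic sets are precisely the polynomially convex compact sets. With
rational coefficients one gets precisely those that are effectively closed.
It follows that Markov's inequality is undecidable for semialgebraic subsets
of $\mathbb C^N$. Moreover, the Markov exponent of a fat semialgebraic set with
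rational coefficients, and the H\"older exponent of its Green function, can be
noncomputable numbers. The proof expresses the quantifiers ``there exists'' and
``for all'' by hulls, and obtains the integers from a boundary problem on a
half annulus.
\end{abstract}
\maketitle

\section{Hulls and Markov's inequality}\label{sec:introduction}

How complicated can polynomial growth be near a set $K\subset\C^N$ that is
itself described by polynomials? The growth is recorded by the Green function
$V_K$. Its zero set is the polynomial hull $\widehat K$. Bia\l as-Cie\.z and
Pierzcha\l a \cite{BP} have recently proved that $V_K$ is H\"older continuous
exactly when $K$ satisfies Markov's inequality, and that the two optimal
exponents are reciprocal. It remains to find out from $K$ itself where $V_K$
vanishes, whether the inequality holds, and what the exponent is.
Semialgebraic sets are the natural test case.

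Paw\l ucki and Ple\'sniak \cite{PP} proved Markov's inequality for compact
subanalytic sets that are fat, that is, equal to the closure of their interior.
For semialgebraic subsets of $\R^N$ fatness is also necessary, by a theorem of
Pierzcha\l a recalled in \cite[Section~1]{BP}. For such sets the inequality can
therefore be tested by an algorithm. The exponent was found for polynomial
cusps by Goetgheluck \cite{Goe}, and its general study was begun by Baran and
Ple\'sniak \cite{BarPl}.

Hulls are well understood in some situations. Wermer \cite{W58} showed that the
hull of a real-analytic curve adds at most a complex curve. For sets fibered
over the circle with convex fibers, or with suitable Jordan curves as fibers,
the hull over the disk is filled by graphs of holomorphic maps
\cite{AW,For,Slo}. On the other hand, Stolzenberg \cite{Sto} and Wermer
\cite{W82} constructed nontrivial hulls without analytic disks. The earlier
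results closest to ours are those of Izzo, Samuelsson Kalm and Wold \cite{ISW},
Izzo and Stout \cite{IS}, and Arosio and Wold \cite{ArW}, who obtained such
hulls from $C^\infty$ manifolds. Their constructions place a wild compact set
inside the manifold and use smooth functions adapted to it. Nothing of this
kind is available for algebraic data.

We show that algebraic data nevertheless impose no restriction. Every hull
fibered over the disk is an open piece of the hull of a real algebraic
manifold. We also determine exactly which sections of hulls occur when the
coefficients are rational. As a consequence, none of the three questions above
has an algorithmic answer.

The result is a universality theorem in the spirit of Mn\"ev \cite{Mnev}. It
uses the solution of Hilbert's tenth problem. The transfer of Diophantine
problems to real variables goes back to Richardson \cite{Ric}, and the recovery
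of the integers from geometric progressions is familiar in model theory
\cite{Hie}. The new point is that these operations can be carried out by taking
a single hull.

\subsection*{Definitions and notation}
The letter $\F$ stands for one of the fields $\Q$ and $\R$.
\begin{itemize}
\item We put $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$,
      $\T=\{\lambda\in\C:|\lambda|=1\}$ and
      $\D_r=\{\lambda\in\C:|\lambda|<r\}$. Norms of vectors are Euclidean,
      and $\norm\cdot K$ is the supremum norm on $K$.
\item Polynomials on $\C^N$ are holomorphic unless they are called real.
      Those of degree at most $n$ form the space $\Pn_n$. A \emph{real
      polynomial} is a polynomial in the real and imaginary parts of the
      coordinates. A set or map is defined \emph{over $\F$} if the real
      polynomials describing it have coefficients in $\F$.
\item The polynomial hull of a compact set $K\subset\C^N$ is
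      \[
        \widehat K=\hull K=\bigl\{z\in\C^N : |P(z)|\le\norm PK
                  \text{ for all polynomials }P\bigr\}.
      \]
      The set $K$ is polynomially convex if $\widehat K=K$.
\item The first coordinate of $\C\times\C^n$ is called $\lambda$. For a subset
      $A$ of this space we put
      \[
        A|_r=A\cap\bigl\{|\lambda|<r\bigr\}.
      \]
\end{itemize}

\begin{definition}[The Markov exponent]
A nonempty compact set $K\subset\C^N$ is a Markov set if, for some $m\ge1$ and
$A>0$,
\begin{equation}\label{eq:markov}
 \norm{\nabla P}K\le An^m\norm PK\qquad(n\in\N,\ P\in\Pn_n).
\end{equation}
Its Markov exponent $m_*(K)$ is the infimum of these numbers $m$.
\end{definition}

\begin{definition}[The Green function and its H\"older exponent]
We put
\[
 V_K(z)=\sup\bigl\{n^{-1}\log|P(z)| : n\in\N,\ P\in\Pn_n,\ \norm PK\le1\bigr\}.
\]
The set $K$ is $L$-regular if $V_K$ is finite and continuous. We denote by
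$\gamma^*(K)$ the supremum of those $\gamma\in(0,1]$ for which
$V_K=O\bigl(\dist(\cdot,K)^\gamma\bigr)$ near $K$.
\end{definition}

The function $V_K$ majorizes every plurisubharmonic function $u$ on $\C^N$ with
$u\le0$ on $K$ and $u(z)\le\log(1+|z|)+O(1)$ \cite[Chapter~5]{Kli}. By
\cite[Theorem~1.6 and Corollary~1.7]{BP}, $K$ is a Markov set if and only if
$V_K$ is H\"older continuous, and then
\begin{equation}\label{eq:reciprocal}
                      \gamma^*(K)=1/m_*(K).
\end{equation}

\begin{definition}[Algebraic manifolds and bodies]
An algebraic manifold in $\C^N$ is the common zero set of finitely many real
polynomials whose differentials are linearly independent on that set. It is
totally real if no tangent space contains a complex line. An algebraic body is
a compact connected set $K=\{\rho\le0\}$, where $\rho$ is a real polynomial
with $d\rho\ne0$ on $\{\rho=0\}$. Thus $K$ is the closure of a smoothly bounded
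domain. We call $K$ strictly pseudoconvex if this domain is.
\end{definition}

\begin{definition}[Effectively closed sets]
A compact set $A\subset\R^k$ is effectively closed if an algorithm lists open
balls with rational centers and radii whose union is $\R^k\setminus A$. A real
number $m$ is lower semicomputable if an algorithm lists the rational numbers
smaller than $m$.
\end{definition}

We identify $\C^k$ with $\R^{2k}$. By Tarski's theorem \cite{Tar}, the
first-order theory of the real field is decidable. Hence a compact set is
effectively closed as soon as it is the intersection of a computable sequence
of closed semialgebraic sets over $\Q$. Indeed, one lists all rational balls
that miss some term of the sequence. The middle-thirds Cantor set and the
Mandelbrot set are examples.

\subsection*{The main theorem}

\begin{theorem}\label{thm:main}
Let $X\subset\T\times\C^k$ be a nonempty compact set and let $0<r<1$. For some
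$l$, the space $\C\times\C^k\times\C^l$ contains
\begin{enumerate}
\item[\textup{(i)}] a compact connected totally real algebraic manifold
$Y\subset\{|\lambda|=1\}$ such that
\[
                 \widehat Y|_1=\widehat X|_1\times\{0\},
\]
\item[\textup{(ii)}] a strictly pseudoconvex algebraic body
$K\subset\{|\lambda|>r\}$ such that
\[
                 \widehat K|_r=\widehat X|_r\times\{0\}.
\]
\end{enumerate}
They can be chosen so that $l$ and the degrees of the defining polynomials are
bounded in terms of $k$ alone. If $X$ is effectively closed, there are also
sets $Y$ and $K$ as in \textup{(i)} and \textup{(ii)} that are defined over $\Q$.
\end{theorem}

For instance, Wermer's set \cite{W82} gives an algebraic body whose hull has a
nonempty relatively open subset containing no analytic disk. The choice
$X=\T\times E$ gives the following characterization.

\begin{corollary}\label{cor:sections}
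For a nonempty compact set $E\subset\C^k$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $E$ is polynomially convex and effectively closed.
\item[\textup{(b)}] $\widehat K|_{1/2}=\D_{1/2}\times E\times\{0\}$ for some
strictly pseudoconvex algebraic body $K$ over $\Q$.
\item[\textup{(c)}] $E=\{z\in\C^k:(z,0)\in\widehat K\}$ for some compact
semialgebraic set $K$ over $\Q$.
\end{enumerate}
The equivalence remains true if $\Q$ is replaced by $\R$ and the words
``and effectively closed'' are deleted.
\end{corollary}

Taking the Cantor set for $E$, we see that the hull and the Green function of
a strictly pseudoconvex algebraic body need not be definable in any o-minimal
structure. For polynomial inequalities we obtain the next theorem.

\begin{theorem}\label{thm:markov}
There is a strictly pseudoconvex algebraic body $K\subset\C^N$ over $\Q$ with
the following two properties.
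\begin{enumerate}
\item[\textup{(i)}] No algorithm decides, for a point $p\in\Q^N$, whether
$K\cup\{p\}$ is a Markov set. The same is true of $L$-regularity of
$K\cup\{p\}$ and of the relation $p\in\widehat K$.
\item[\textup{(ii)}] There is no computable function $\omega:\N\to\N$ such
that $V_K(z)\ge1/\omega(j)$ whenever $\dist(z,\widehat K)\ge1/j$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[\textup{(iii)}] Every lower semicomputable number $m>2$ is the Markov
exponent of a fat compact semialgebraic set over $\Q$ in some $\C^N$.
\end{enumerate}
\end{theorem}

By (ii), the set $\widehat K$ violates the \L ojasiewicz--Siciak condition
$V_K\ge c\dist(\cdot,\widehat K)^s$ (see \cite{Kos}) and every computable
weakening of it, although $V_K$ is Lipschitz continuous. In (iii) one may take
$m=2+\sum_{j\in W}4^{-j}$, where $W\subset\N$ is computably enumerable but not
decidable. This gives one fixed set for which no algorithm computes $m_*$ or
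$\gamma^*$ to arbitrary precision.

The ambient dimensions in our proofs are large. The proofs say nothing about
$\C^2$, and they do not decide whether (iii) holds for subsets of $\R^N$.

\begin{proof}[Proof of Corollary~\ref{cor:sections}]
Theorem~\ref{thm:main} with $X=\T\times E$ shows that (a) implies (b).
Reordering the coordinates shows that (b) implies (c). Assume (c). A linear
section of a polynomially convex set is polynomially convex. Also, $E$ is the
intersection of the sets $\{z:|P(z,0)|\le1\}$, where $P$ runs over the
polynomials with coefficients in $\Q+i\Q$ and $\norm PK\le1$. If $K$ is defined
over $\Q$, these polynomials can be listed by Tarski's theorem. This gives (a).
\end{proof}

\section{Hulls over the unit disk}\label{sec:disk}

We use the following standard facts, for which see \cite[Chapters~1 and~2]{Stout}.
The hull of a product is the product of the hulls, and
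$f(\widehat X)\subset\hull f(X)$ for every polynomial map $f$. Compact subsets
of $\R^N$ are polynomially convex. So are proper compact subsets of a Jordan
curve in $\C$.

A probability measure $\nu$ with compact support \emph{represents} a point $p$
if $P(p)=\int P\,d\nu$ for all polynomials $P$. Then $p\in\hull(\supp\nu)$.
Conversely, every $p\in\widehat X$ is represented by a measure $\nu$ on $X$,
which can be chosen to satisfy Jensen's inequality
\begin{equation}\label{eq:jensen}
 \log|P(p)|\le\int\log|P|\,d\nu\qquad\text{for all polynomials }P.
\end{equation}
Finally, we need Rossi's local maximum principle \cite{Ros}. If
$U\subset\widehat X\setminus X$ is open in $\widehat X$ and $\partial U$ is its
boundary relative to $\widehat X$, then
\begin{equation}\label{eq:rossi}
                          U\subset\hull(\partial U).
\end{equation}

\begin{lemma}\label{lem:face}
Let $X$ be compact, let $f$ be a polynomial and let $a\in\C$. Suppose that $f$
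is real on $X$, or that $f(X)$ lies in a closed disk with $a$ on its boundary.
Then
\[
             \widehat X\cap\{f=a\}=\hull\bigl(X\cap\{f=a\}\bigr).
\]
\end{lemma}
\begin{proof}
This is well known. The inclusion $\supset$ is clear. Let a measure $\nu$ on
$X$ represent a point $p$ with $f(p)=a$. In the first case $a$ is real and
$\int(f-a)^2\,d\nu=0$. In the second case $\int f\,d\nu=a$ is an extreme point
of the disk. In both cases $f=a$ on $\supp\nu$.
\end{proof}

Suppose that a measure $\nu$ on $\T\times\C^n$ represents a point with first
coordinate $\lambda_0\in\D_1$. Its image on $\T$ has the moments $\lambda_0^j$,
$j\ge0$, so this image is the Poisson measure of $\lambda_0$. In particular,
$\nu$ gives positive mass to the set over any open arc and no mass to a single
fiber. The next lemma gives two ways of forcing a coordinate to vanish over the
disk.

\begin{lemma}\label{lem:vanish}
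Let $X\subset\C\times\C^n$ be compact and let $\sigma$ be a polynomial.
\begin{enumerate}
\item[\textup{(i)}] If $X\subset\T\times\C^n$ and $\sigma$ vanishes on the part
of $X$ over a nonempty open arc, then $\sigma=0$ on $\widehat X|_1$.
\item[\textup{(ii)}] If $|\lambda|\ge r>0$ and $|\lambda\sigma-c|\le c$ on $X$,
where $c>0$, then
\[
         \widehat X|_r=\bigl(\hull(X\cap\{\sigma=0\})\bigr)\big|_r .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the preceding remark and \eqref{eq:jensen}.

For (ii), consider on the disk $|\zeta-c|\le c$ the functions
\[
 \psi_j(\zeta)=\zeta^{-j}\exp\bigl(-\zeta^{-1/2}\bigr),\qquad\psi_j(0)=0
 \qquad(j\in\N_0).
\]
Since $\Re\zeta^{-1/2}\ge|2\zeta|^{-1/2}$ there, each $\psi_j$ is continuous on
the disk and holomorphic inside, and $|\psi_0|\le1$. The polynomial
$\lambda\sigma$ maps $\widehat X$ into this disk. Hence
$G_j=\sigma^j\psi_j(\lambda\sigma)$ is a uniform limit of polynomials on
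$\widehat X$. We have $\lambda^jG_j=\psi_0(\lambda\sigma)$. Thus
$|G_j|\le r^{-j}$ on $X$, and therefore on $\widehat X$. It follows that
\[
        |\psi_0(\lambda\sigma)|\le(|\lambda|/r)^j\qquad\text{on }\widehat X .
\]
Letting $j\to\infty$ gives $\lambda\sigma=0$ on $\widehat X|_r$. Now apply
Lemma~\ref{lem:face} with $f=\lambda\sigma$ and $a=0$, noting that
$\lambda\ne0$ on $X$.
\end{proof}

The following lemma is the main device of the paper. It shows that the sequence
``take a hull, intersect with a subspace, take a hull again'' can be replaced by
one hull.

\begin{lemma}\label{lem:double}
Let $X\subset\T\times\C^n\times\C^l$ be compact. Put
\begin{align*}
 S&=\bigl\{(\lambda,z)\in\T\times\C^n : (\lambda,z,0)\in\widehat X\bigr\},\\
 X^\sharp&=\bigl\{(\lambda,z,\zeta,0) : (\lambda,z,\zeta)\in X,\ \Im\lambda\ge0\bigr\}\\
 &\qquad\cup\bigl\{(\lambda,z,0,\zeta) : (\lambda,z,\zeta)\in X,\ \Im\lambda\le0\bigr\}
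 \subset\T\times\C^n\times\C^{2l}.
\end{align*}
Then $(\hull X^\sharp)|_1=\widehat S|_1\times\{0\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:face}, over each point of $\T$ the fibers of $\widehat X$ and
of $\hull X^\sharp$ are the hulls of the fibers of $X$ and of $X^\sharp$. Hence
the compact set
\[
 S'=\bigl\{(\lambda,z)\in\T\times\C^n : (\lambda,z,0,0)\in\hull X^\sharp\bigr\}
\]
contains $S$ and agrees with $S$ over $\T\setminus\{1,-1\}$. In particular,
$\widehat S\times\{0\}\subset\hull X^\sharp$.

Put $U=(\hull X^\sharp)|_1$. By Lemma~\ref{lem:vanish}\,(i), the last $2l$
coordinates vanish on $U$, and hence on its closure. Thus
$\partial U\subset S'\times\{0\}$. By \eqref{eq:rossi}, every point of $U$ is
represented by a measure on $S'\times\{0\}$. This measure gives no mass to the
fibers over $1$ and $-1$, so it is carried by the compact set $S\times\{0\}$.
Therefore $U\subset\widehat S\times\{0\}$.
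\end{proof}

\section{Slices of hulls}\label{sec:slices}

\begin{definition}[Elementary sets and slices]
A subset of $\C^N$ is elementary over $\F$ if it is the image of a compact real
algebraic set under a real polynomial map, both defined over $\F$. A set
$E\subset\C^k$ is a slice over $\F$ if
\[
                  E=\bigl\{z\in\C^k : (z,0)\in\widehat X\bigr\}
\]
for some $l\ge0$ and some set $X\subset\C^k\times\C^l$ that is elementary over
$\F$. A real slice is a slice contained in $\R^k$.
\end{definition}

We omit $\F$ when it is fixed, and then all real polynomials that occur have
coefficients in $\F$. Boxes with rational vertices are elementary, being images
of tori. Products, finite unions and real polynomial images of elementary sets
are elementary. So is the intersection of an elementary set with $\{g\ge0\}$,
where $g$ is a real polynomial: add a variable $u$ and the equation $u^2=g$.
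Every elementary subset of $\R^k$ is a real slice.

The \emph{size} of a presentation of an elementary set or a slice is the largest
of the number of variables, the number of equations, the ambient dimension and
the degrees. In Lemmas~\ref{lem:double}, \ref{lem:operations}
and~\ref{lem:smooth}, the size of the set constructed is bounded in terms of the
sizes of the given sets.

\begin{lemma}\label{lem:operations}
Slices have the following properties.
\begin{enumerate}
\item[\textup{(i)}] The class of slices is closed under invertible complex
affine maps, products and finite intersections. If
$E\subset\C^k\times\C^j$ is a slice, so is $\{z:(z,0)\in E\}$.
\item[\textup{(ii)}] If $E$ is a slice and $\pi$ is a surjective complex affine
map, then $\hull\pi(E)$ is a slice.
\item[\textup{(iii)}] If $A\subset\R^k\times[0,1]$ is a real slice, so are
\[
 \bigl\{x : (x,t)\in A\text{ for some }t\in[0,1]\bigr\}\quad\text{and}\quad
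 \bigl\{x : (x,t)\in A\text{ for all }t\in[0,1]\bigr\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) only intersections need a comment. To obtain $E\cap E'$, apply the map
$(z,z')\mapsto(z,z'-z)$ to $E\times E'$ and set the second variable equal to
zero.

In (ii) we may assume by (i) that $\pi(z,y)=z$. Write
$E=\{(z,y):(z,y,0)\in\widehat X\}$ with $X$ elementary, and put
\[
 X_1=\bigl\{(\lambda,z,\lambda y,\zeta) : \lambda\in\T,\ (z,y,\zeta)\in X\bigr\}.
\]
Apply Lemma~\ref{lem:double} to $X_1$. Each fiber of $X_1$ is the image of $X$
under an invertible linear map. So Lemma~\ref{lem:face} gives
\[
       S=\bigl\{(\lambda,z,\lambda y) : \lambda\in\T,\ (z,y)\in E\bigr\}.
\]
If $(z,y)\in E$, the maximum principle in $\lambda$ shows that
$(0,z,0)\in\widehat S$. Hence $(0,z,0)\in\widehat S$ for every
$z\in\hull\pi(E)$. The converse follows by projecting onto $z$. Thus
\[
       \hull\pi(E)=\bigl\{z : (0,z,0,0,0)\in\hull X_1^\sharp\bigr\},
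\]
and $X_1^\sharp$ is elementary.

The first set in (iii) is a slice by (ii), because it is polynomially convex.
For the second, the set
\[
 A'=\bigl\{(x,t,u)\in A\times[-1,1] : (2t-1)^2+u^2=1\bigr\}
\]
is a slice by (i). Put $\pi(x,t,u)=(x,2t-1+iu)$. Then
$\pi(A')\subset\R^k\times\T$. By Lemma~\ref{lem:face}, the point $(x,0)$
belongs to $\hull\pi(A')$ if and only if $x$ is real and $0$ lies in the hull of
the fiber of $\pi(A')$ over $x$. This happens exactly when the fiber is the whole
circle, that is, when $\{x\}\times[0,1]\subset A$. Now use (ii) and (i).
\end{proof}

Consequently, from real slices we may form new ones by conjunction and by
quantifying over compact rational intervals. We need one real slice that is not
semialgebraic. It comes from the functions $w=z^n$ on a half annulus.

\begin{lemma}\label{lem:powers}
The set
\[
 H=\bigl\{(t,s)\in[\tfrac12,1]^2 : t=1\text{ or }s=t^n\text{ for some }n\in\N_0\bigr\}
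\]
is a slice over $\Q$.
\end{lemma}
\begin{proof}
Let $X$ consist of the points $(t,s,z,w,w')\in[\frac12,1]^2\times\C^3$ that
satisfy $ww'=1$ and at least one of the conditions
\begin{align}
 &|z|=1,\quad \Im z\ge0,\quad |w|=1,\label{eq:outer}\\
 &|z|=t,\quad \Im z\ge0,\quad |w|=s,\label{eq:inner}\\
 &z,w\in\R,\quad t\le|z|\le1,\quad s\le|w|\le1.\label{eq:sides}
\end{align}
This set is elementary over $\Q$. By Lemma~\ref{lem:operations}, it suffices to
show that $H$ is the projection of $\widehat X\cap\{z=i(1+t)/2\}$ onto $(t,s)$.
By Lemma~\ref{lem:face}, we may fix $(t,s)\in[\frac12,1]^2$ and work with the
hull $\widehat\Gamma$ of the fiber $\Gamma\subset\C^3$ of $X$.

If $t=1$, then $(i,1,1)\in\Gamma$. Let $t<1$ and put
\[
 \Delta=\bigl\{z : t<|z|<1,\ \Im z>0\bigr\},\qquad
 U=\widehat\Gamma\cap\{z\in\Delta\},\qquad \alpha=\frac{\log s}{\log t}\ge0 .
\]
If $\alpha=n\in\N_0$, the map $z\mapsto(z,z^n,z^{-n})$ sends $\partial\Delta$
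into $\Gamma$, and hence sends $\Delta$ into $\widehat\Gamma$. It remains to
prove that $\alpha$ is an integer whenever $U\ne\emptyset$.

On $\widehat\Gamma$ we have $z\in\overline\Delta$ and $w'=1/w$. Define powers of
$z$ by $0\le\arg z\le\pi$. By Runge's theorem, the function $g=wz^{-\alpha}$ and
all monomials $z^aw^b$ with $a,b\in\mathbb Z$ are uniform limits of polynomials
on $\widehat\Gamma$. We first show that
\begin{equation}\label{eq:unimodular}
                          |g|=1\qquad\text{on }U.
\end{equation}
Given $b\in\mathbb Z$, choose $a\in\mathbb Z$ with $0\le a+\alpha b<1$ and put
$f=z^aw^b$. The functions $f$ and $zf$ have modulus at most one under
\eqref{eq:outer} or \eqref{eq:inner}, and they are real under \eqref{eq:sides}.
Integration against representing measures gives $|\Im f|\le1$ and
$|\Im(zf)|\le1$ on $\widehat\Gamma$. Since
$\Im(zf)=\Re z\,\Im f+\Im z\,\Re f$, we obtain on $U$
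\[
           t|g|^b\le|z|^{a+\alpha b}|g|^b=|f|\le\frac3{\Im z}.
\]
As $b\in\mathbb Z$ is arbitrary, this proves \eqref{eq:unimodular}.

Take $p\in U$. By \eqref{eq:rossi}, it is represented by a measure $\nu$ on
$\partial U$. On $\partial U$ we have $z\in\partial\Delta$ and $|g|=1$. Since
$\int g\,d\nu=g(p)$ has modulus one, $g=g(p)$ on $\supp\nu$. The projection of
$\supp\nu$ to the $z$-plane is a compact subset of the Jordan curve
$\partial\Delta$ whose hull meets $\Delta$. It is therefore the whole curve.
Thus, with $x=(1+t)/2$, the hull $\widehat\Gamma$ contains points at which
\[
 (z,w)=\bigl(x,\ g(p)x^\alpha\bigr)\qquad\text{and}\qquad
 (z,w)=\bigl(-x,\ g(p)x^\alpha e^{i\pi\alpha}\bigr).
\]
Let a measure $\nu'$ on $\Gamma$ represent one of them. Since $\Im z\ge0$ on
$\Gamma$ and $\int\Im z\,d\nu'=0$, the coordinate $z$ is real on $\supp\nu'$.
As in Lemma~\ref{lem:face}, it is then constant there, equal to $x$ or $-x$. So
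\eqref{eq:sides} holds on $\supp\nu'$, and $\int w\,d\nu'$ is real. Both
displayed values of $w$ are therefore real. Hence $e^{i\pi\alpha}$ is real, and
$\alpha$ is an integer.
\end{proof}

\begin{lemma}\label{lem:integers}
The set
$Z=\bigl\{(r,u)\in[0,1]^2 : r=0\text{ or }u/r\in\N_0\bigr\}$
is a slice over $\Q$.
\end{lemma}
\begin{proof}
By the last two lemmas, it suffices to check that a point $(r,u)\in[0,1]^2$ lies
in $Z$ if and only if for every $t\in[\frac12,1]$ there is $s\in[\frac12,1]$ with
\begin{equation}\label{eq:define}
 (t,s)\in H,\qquad \bigl|r^2(1-s)-ru(1-t)\bigr|\le2u^2(1-t)^2 .
\end{equation}
For $r=0$ take $s=1$. For $r>0$ put $v=u/r$ and $\varepsilon=1-t$. The
inequality becomes
\[
                  |1-s-v\varepsilon|\le2v^2\varepsilon^2 .
\]
Let $v\in\N_0$. If $v\varepsilon\ge\frac12$, take $s=1$. Otherwise take $s=t^v$,
which lies between $1-v\varepsilon>\frac12$ and
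$1-v\varepsilon+v^2\varepsilon^2/2$.

Conversely, suppose that \eqref{eq:define} can be satisfied for every $t$. Then
$s=1-v\varepsilon+O(\varepsilon^2)$ as $\varepsilon\downarrow0$. The nonnegative
integers $\log s/\log t$ tend to $v$, so $v\in\N_0$.
\end{proof}

We now use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Dav}.
It states that every computably enumerable set $W\subset\N_0^p$ has the form
\begin{equation}\label{eq:dprm}
 W=\bigl\{b\in\N_0^p : D(b,y)=0\text{ for some }y\in\N_0^j\bigr\},
\end{equation}
where $D$ is a polynomial with integer coefficients.

\begin{lemma}\label{lem:all}
Every effectively closed compact set $A\subset\R^k$ is a slice over $\Q$. Every
compact set $A\subset\R^k$ is a slice over $\R$, with size bounded in terms of
$k$.
\end{lemma}
\begin{proof}
Let $A$ be effectively closed, and let $I\supset A$ be a rational box. Every
rational open ball can be written as $\{x:G(x,b)<0\}$, where
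\[
 G(x,b)=|qx-a+a'|^2-c^2,\qquad
 b=(a,a',c,q)\in\N_0^k\times\N_0^k\times\N\times\N .
\]
Let $W$ be a computably enumerable set of such $b$ for which the union of the
balls is $\R^k\setminus A$. Take $D$ as in \eqref{eq:dprm}, write
$n=(b,y)\in\N_0^J$, and regard $G$ as a polynomial in $(x,n)$. A point $x\in I$
belongs to $A$ if and only if
\begin{equation}\label{eq:arith}
        D(n)^2\ge1\ \text{ or }\ G(x,n)\ge0\qquad\text{for every }n\in\N_0^J .
\end{equation}
Choose $d$ larger than the degrees of $D^2$ and $G$. Then
\[
 D^*(r,u)=r^d\bigl(D(u/r)^2-1\bigr),\qquad G^*(x,r,u)=r^dG(x,u/r)
\]
are polynomials that vanish at $r=0$. We claim that \eqref{eq:arith} holds if and
only if for all $r\in[0,1]$ and $\xi\in[0,1]^J$ there is $u\in[0,1]^J$ such that
\begin{equation}\label{eq:compact}
\begin{gathered}
 (r,u_i)\in Z\quad\text{and}\quad u_i\le\xi_i\le u_i+r\qquad(1\le i\le J),\\
 \max\bigl\{D^*(r,u),\,G^*(x,r,u)\bigr\}\ge0 .
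\end{gathered}
\end{equation}
Indeed, assume \eqref{eq:arith}. For $r=0$ take $u=\xi$, and for $r>0$ take
$u_i=r\lfloor\xi_i/r\rfloor$. Conversely, given $n\in\N_0^J$, put
$r=1/(1+\max_in_i)$ and $\xi_i=(n_i+\frac12)r$. The first line of
\eqref{eq:compact} forces $u=rn$, and the second gives \eqref{eq:arith} for this
$n$.

The inequalities in \eqref{eq:compact} define an elementary subset of
$I\times[0,1]^{2J+1}$. By Lemmas~\ref{lem:integers} and~\ref{lem:operations},
the points $(x,r,\xi,u)$ satisfying \eqref{eq:compact} form a real slice, and
quantifying over $u$, $\xi$ and $r$ shows that $A$ is a slice over $\Q$.

For the second assertion, let $B_1,B_2,\ldots$ be a computable list of all
rational open balls in $\R^k$. Write the points of the Cantor set $\mathcal C$ as
$c=\sum_j2c_j3^{-j}$ with $c_j\in\{0,1\}$, and put
\[
 \mathcal A=\bigl\{(x,c)\in[-1,1]^k\times\mathcal C :
                    x\notin B_j\text{ whenever }c_j=1\bigr\}.
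\]
The digit $c_j$ is constant on each interval of the $j$th stage of the
construction of $\mathcal C$. So $\mathcal A$ is the intersection of a computable
sequence of closed semialgebraic sets over $\Q$. By the first part it is a slice.
Now let $A\subset\R^k$ be compact. After a dilation, $A\subset[-1,1]^k$. Define
$c\in\mathcal C$ by taking $c_j=1$ exactly when $B_j\cap A=\emptyset$. Then
$A=\{x:(x,c)\in\mathcal A\}$. By Lemma~\ref{lem:operations}\,(i) this is a slice
over $\R$, and its size does not depend on $c$.
\end{proof}

\section{The smooth models}\label{sec:smooth}

An elementary set may be singular and disconnected. We now replace it by a
manifold and by a body without changing the hull over the disk.

\begin{lemma}\label{lem:smooth}
Let $X\subset\T\times\C^n$ be nonempty and elementary over $\F$, and let $0<r<1$.
There are sets $Y$ and $K$, defined over $\F$, that satisfy
Theorem~\ref{thm:main}\,\textup{(i)} and \textup{(ii)} for this $X$.
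\end{lemma}
\begin{proof}
\emph{Step 1. A convenient parametrization.}
Let $X$ be the image of a compact algebraic set $Z_0\subset\R^d$ under a real
polynomial map $(f_0,f_1)$, where $f_0$ is the component in $\T$. For a large
integer $R$ and each sign, put
\[
\begin{split}
 Z_\pm=\bigl\{(\lambda,(1,y,u,v))\in\T\times\R^{d+3} :\ &y\in Z_0,\ \lambda=f_0(y),\\
        &u^2=\pm\Im\lambda,\ 1+|y|^2+u^2+v^2=R\bigr\}.
\end{split}
\]
Put $J=2d+6$ and
\[
 V=\bigl\{(\lambda,x',0):(\lambda,x')\in Z_+\bigr\}\cup
   \bigl\{(\lambda,0,x'):(\lambda,x')\in Z_-\bigr\}\subset\T\times\R^J .
\]
This is a compact algebraic set. Denote its points by $(\lambda,x)$. Adding the
two blocks of $x$ recovers $y$, so there is a real polynomial map $f$ with
\[
                X=\bigl\{(\lambda,f(x)) : (\lambda,x)\in V\bigr\}.
\]
On $V$ we have $|x|^2=R$ and $x_1+x_{d+4}=1$. Moreover, each coordinate $x_j$
vanishes on the part of $V$ over one of the two open half circles.

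\emph{Step 2. The manifold.}
Let $h(\lambda,x)$ be the sum of the squares of real polynomials defining $V$,
among which we include $|x|^2-R$. By the semialgebraic Sard theorem
\cite[Chapter~9]{BCR}, the restriction of $h$ to $\T\times\R^J$ has finitely many
critical values. Choose $c\in\N$ such that $c^2$ exceeds all of them. For
$\tau\in\C$ write $\xi=(x,\Re\tau,\Im\tau)\in\R^{J+2}$, and put
\[
 \Phi(\lambda,\xi)=h(\lambda,x)+|\tau-c|^2,\qquad
 M=\bigl\{(\lambda,\xi)\in\T\times\R^{J+2} : \Phi=c^2\bigr\}.
\]
As $|\xi|\to\infty$, the function $\Phi$ tends to infinity uniformly in
$\lambda\in\C$. On $\T\times\R^{J+2}$ it has no critical value in $[c^2,\infty)$.
So $M$ is a compact manifold, and the gradient flow identifies
$\{\Phi\ge c^2\}\subset\T\times\R^{J+2}$ with $M\times[c^2,\infty)$. Every
component of this set is unbounded. For large $R'$ the set contains
$\T\times\{|\xi|\ge R'\}$, which is connected. Hence $M$ is connected. On $M$ we
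have $|\tau-c|\le c$, and $M\cap\{\tau=0\}=V\times\{0\}$.

In the space with coordinates
$(\lambda,z,\sigma,\eta,w)\in\C\times\C^n\times\C\times\C\times\C^{J+2}$ put
\[
 Y=\bigl\{(\lambda,f(x),\bar\lambda\tau,\eta,\eta\xi) :
                        (\lambda,\xi)\in M,\ \eta\in\T\bigr\}.
\]
With $\xi=\Re(\bar\eta w)$, this set is given by the equations
\begin{equation}\label{eq:Y}
 |\lambda|^2=1,\quad |\eta|^2=1,\quad \Im(\bar\eta w)=0,\quad
 \Phi(\lambda,\xi)=c^2,\quad z=f(x),\quad \sigma=\bar\lambda\tau .
\end{equation}
Their differentials are independent on $Y$. To see this, use $\lambda$, $\eta$,
$\bar\eta w$, $z-f(x)$ and $\sigma-\bar\lambda\tau$ as smooth coordinates on
$\{\eta\ne0\}$, and recall that $c^2$ is a regular value. Thus $Y$ is a compact
connected algebraic manifold. The holomorphic map $(\lambda,\eta,w/\eta)$ embeds
it into the totally real manifold $\T^2\times\R^{J+2}$. So $Y$ is totally real.

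On $Y$ we have $\lambda\sigma=\tau$. By Lemma~\ref{lem:vanish}\,(ii),
$\widehat Y|_1=\widehat{Y_0}|_1$, where
\[
 Y_0=Y\cap\{\sigma=0\}=
 \bigl\{(\lambda,f(x),0,\eta,(\eta x,0,0)) : (\lambda,x)\in V,\ \eta\in\T\bigr\}.
\]
By Step~1 and Lemma~\ref{lem:vanish}\,(i), $w=0$ on $\widehat{Y_0}|_1$. The
identities $\sigma=0$ and $\eta=w_1+w_{d+4}$ pass from $Y_0$ to its hull. The
projection of this hull onto $(\lambda,z)$ lies in $\widehat X$. Hence
$\widehat{Y_0}|_1\subset\widehat X\times\{0\}$. On the other hand, the maximum
principle in $\eta$ gives $X\times\{0\}\subset\widehat{Y_0}$. Therefore
\begin{equation}\label{eq:hullY}
                    \widehat Y|_1=\widehat X|_1\times\{0\}.
\end{equation}

\emph{Step 3. The body.}
Write \eqref{eq:Y} as a system of real equations $\rho_j=0$ and put
$\rho=\sum_j\rho_j^2$. Reading \eqref{eq:Y} from left to right shows that
$\{\rho\le1/4\}$ is compact. At a point of $Y$, the Levi form of $\rho$ on a
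vector $v$ is $2\sum_j|\partial\rho_j(v)|^2$. It vanishes only if both $v$ and
$iv$ are tangent to $Y$, that is, only if $v=0$. So we can choose a rational
$\varepsilon\in(0,\frac12)$ such that $\rho$ has no critical value in
$(0,\varepsilon^2]$, and such that near $\{\rho\le\varepsilon^2\}$ the function
$\rho$ is strictly plurisubharmonic and $|\lambda|>r$.

Add a complex coordinate $\sigma'$ and put
\[
 K_0=\bigl\{\rho+|\sigma'-\varepsilon|^2\le\varepsilon^2\bigr\},\qquad
 K=\bigl\{\rho+|\lambda\sigma'-\varepsilon|^2\le\varepsilon^2\bigr\}.
\]
The function defining $K_0$ is strictly plurisubharmonic near $K_0$, and its only
critical points in $K_0$ are those of $Y\times\{\varepsilon\}$. Every component of
$K_0$ contains an interior minimum point of this function, and $Y$ is connected.
Thus $K_0$ is a strictly pseudoconvex algebraic body. So is $K$, since multiplying
$\sigma'$ by $\lambda$ is a biholomorphism of $\{\lambda\ne0\}$ that takes $K$ onto
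$K_0$.

On $K$ we have $|\lambda|>r$ and $|\lambda\sigma'-\varepsilon|\le\varepsilon$, and
$K\cap\{\sigma'=0\}=Y\times\{0\}$. By Lemma~\ref{lem:vanish}\,(ii) and
\eqref{eq:hullY},
\[
        \widehat K|_r=\widehat Y|_r\times\{0\}=\widehat X|_r\times\{0\}.
\]
Finally, replace $Y$ by $Y\times\{0\}$, so that both sets lie in the same space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\F=\R$, or $\F=\Q$ for the last assertion. By Lemma~\ref{lem:all},
\[
 A=\bigl\{(a,b,x,y)\in\R^{2+2k} : (a+ib,x+iy)\in X\bigr\}
\]
is a slice over $\F$. Put $\pi(a,b,x,y)=(a,b,x+iy)$. By
Lemma~\ref{lem:operations}\,(ii), there is an elementary set $X_0$ with
\[
 E:=\hull\pi(A)=\bigl\{(a,b,z) : (a,b,z,0)\in\widehat{X_0}\bigr\}.
\]
Define the elementary set
\[
 X_1=\bigl\{\bigl(\lambda,z,(a-\Re\lambda,\,b-\Im\lambda,\,\zeta)\bigr) :
                   \lambda\in\T,\ (a,b,z,\zeta)\in X_0\bigr\}.
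\]
Each of its fibers over $\T$ is the image of $X_0$ under an invertible complex
affine map. By Lemma~\ref{lem:face}, the set that Lemma~\ref{lem:double}
associates with $X_1$ is
\[
     S=\bigl\{(\lambda,z)\in\T\times\C^k : (\Re\lambda,\Im\lambda,z)\in E\bigr\}.
\]
Clearly $X\subset S$. The map $(a,b,z)\mapsto(a+ib,z)$ takes $\pi(A)$ onto $X$, and
hence takes $E$ into $\widehat X$. Thus $S\subset\widehat X$ and
$\widehat S=\widehat X$. Lemma~\ref{lem:double} now gives
\[
              (\hull X_1^\sharp)|_1=\widehat X|_1\times\{0\}.
\]
Apply Lemma~\ref{lem:smooth} to the nonempty elementary set $X_1^\sharp$. For
$\F=\R$ the size of $A$ is bounded in terms of $k$, and so are the sizes of all the
sets constructed from it.
\end{proof}

\section{The Green function and the Markov exponent}\label{sec:markov}

An algebraic body $K\subset\C^N$ is a union of closed balls of a fixed radius
$s>0$. It is therefore the closed $s$-neighborhood of a compact set, and two lemmas
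of \cite{BP} apply to it. By \cite[Lemma~2.1]{BP}, $V_K$ is Lipschitz continuous on
$\C^N$. In particular, $K$ satisfies \eqref{eq:markov} with $m=1$. By
\cite[Lemma~3.1]{BP}, for every $p\in\C^N$ and $n\in\N$ there is $Q\in\Pn_{n+3N}$
with
\begin{equation}\label{eq:hormander}
 Q(p)=e^{nV_K(p)},\qquad
 |Q(w)|\le C_N\biggl(1+\frac{2n|w-p|}{s}\biggr)^{3N}\quad(w\in K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:markov}\,\textup{(i)} and \textup{(ii)}]
Let $W\subset\N$ be computably enumerable but not decidable. The compact set
\[
                E=\{0\}\cup\bigl\{1/j : j\in\N\setminus W\bigr\}\subset\C
\]
is polynomially convex and effectively closed. Take $K$ as in
Corollary~\ref{cor:sections}\,(b) and put $p_j=(0,1/j,0)$. Then
$p_j\in\widehat K$ for $j\notin W$, while
\begin{equation}\label{eq:gap}
             \dist(p_j,\widehat K)\ge\frac1{j(j+1)}\qquad(j\in W).
\end{equation}

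Put $K_j=K\cup\{p_j\}$. If $j\notin W$, then $V_{K_j}=V_K$, so $K_j$ is an
$L$-regular Markov set. If $j\in W$, choose a polynomial $F$ with $F(p_j)=2$ and
$\norm FK\le1$. The polynomials $\lambda F^n$ vanish at $p_j$ and are uniformly
bounded on $K$. Their gradients at $p_j$ have norm $2^n$, so $K_j$ is not a Markov
set. They also give $V_{K_j}\ge(\log|F|)/\deg F$ on $\{\lambda\ne0\}$, so $V_{K_j}$
is discontinuous at $p_j$. An algorithm for any of the three properties in (i) would
therefore decide $W$.

Suppose that $\omega$ is a function as in (ii). By \eqref{eq:gap},
$V_K(p_j)\ge1/\omega(j^2+j)$ for $j\in W$. The points $p_j$ form a bounded set. So
the bound in \eqref{eq:hormander} with $p=p_j$ is at most $Cn^{3N}$, where the
integer $C$ is independent of $j$ and $n$. From $j$ we can compute an integer $n(j)$
with
\[
                   2^{n(j)/\omega(j^2+j)}>Cn(j)^{3N}.
\]
Then $j\in W$ if and only if some $Q\in\Pn_{n(j)+3N}$ satisfies
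$|Q(p_j)|>\norm QK$. This is a first-order statement about the real field with
rational parameters. By Tarski's theorem $W$ is decidable, a contradiction.
\end{proof}

For (iii) we attach a family of cusps whose exponents vary continuously. The cusps
with vertex in the hull do not affect the Markov exponent, and
Corollary~\ref{cor:sections} lets us choose which ones these are.

\begin{proof}[Proof of Theorem~\ref{thm:markov}\,\textup{(iii)}]
\emph{Step 1. The set.}
For $0\le a\le1$ put
\[
 \Sigma_a=\bigl\{t\in\C : |t-1|^2+2a|\Im t|\le1\bigr\},\qquad
 \beta(a)=1+\frac2\pi\arctan a .
\]
The lenses $\Sigma_a$ decrease as $a$ increases. The lens $\Sigma_a$ lies in the
sector $|\arg t|\le\pi-\pi\beta(a)/2$, and its exterior angle at $0$ is
$\pi\beta(a)$. The map $t\mapsto t/(2-t)$ takes its exterior onto a sector of this
opening, and the power $1/\beta(a)$ takes that sector onto a half plane. Hence
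\begin{equation}\label{eq:lens}
                V_{\Sigma_a}(t)\le C_a|t|^{1/\beta(a)}\qquad(t\in\C).
\end{equation}

Put $q=\lceil m\rceil-1\ge2$. Then $1<m/q\le3/2$, so $m=q\beta(a_*)$ for some
$a_*\in(0,1]$. Let
\[
 \Pi=\bigl\{\mu\in\C : \Re\mu,\Im\mu\in[0,1]\bigr\},\qquad
 E=\bigl\{\mu\in\Pi : \Re\mu\ge a_*\bigr\}.
\]
Since $m$ is lower semicomputable, the rational $a\in[0,1]$ with $q\beta(a)<m$ can be
listed. Thus the convex set $E$ is effectively closed. By
Corollary~\ref{cor:sections}, there is an algebraic body $L$ over $\Q$ such that the
point $p(\mu)=(0,\mu,0)$ lies in $\widehat L$ exactly when $\mu\in E$. Put
\begin{align*}
 G&=\bigl\{(t,\mu)\in\C^2 : \mu\in\Pi,\ t\in\Sigma_{\Re\mu}\bigr\},\\
 S&=\bigl\{(y,t,\mu) : (t,\mu)\in G,\ |y-p(\mu)|\le|t|^q\bigr\},\qquad
 K=(L\times G)\cup S .
\end{align*}
The set $K$ is compact and semialgebraic over $\Q$.

For each $(t,\mu)\in G$, the set $G$ contains the segment from $(t,\mu)$ to every
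point $(t',\mu')$ with $|t'-1|\le\frac15$, $\mu'\in\Pi$ and $|\mu'-\mu|\le\frac15$.
Indeed, at $(t_s,\mu_s)=(1-s)(t,\mu)+s(t',\mu')$, convexity in the first variable and
the bound $\Re\mu_s\le\Re\mu+s/5$ give
\[
 |t_s-1|^2+2\Re\mu_s\,|\Im t_s|
   \le1-s+s\Bigl(\frac1{25}+\frac25\Bigr)+\frac{2s}5\le1 .
\]
So $G$ is a union of compact convex sets, each containing a ball of a fixed radius.
Wilhelmsen \cite{Wil} proved that a real polynomial of degree $n$ which is bounded by
one on a convex body of width $w$ has gradient at most $4n^2/w$ there. Hence $G$
satisfies \eqref{eq:markov} with exponent $2$. It also follows that $G$ is fat.
Therefore $S$ and $K$ are fat.

\emph{Step 2. The inequality $m_*(K)\le m$.}
Let $P\in\Pn_n$ and $\norm PK\le1$. Below, $C$ denotes constants depending only on
$K$ and $m$. The inequalities for $L$ and $G$ give $|\nabla P|\le Cn^2$ on
$L\times G$. To treat $S$, fix $(t,\mu)\in G$ and put
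\[
 R=|t|^q\le2^q,\qquad
 \varphi(\varrho)=\max_{|y-p(\mu)|\le\varrho}\log^+|P(y,t,\mu)| .
\]
Then $\varphi(R)=0$, and $\varphi$ is a convex function of $\log\varrho$. We claim that
\begin{equation}\label{eq:growth}
           \varphi(\varrho)\le Cn\varrho^{1/m}\qquad(R\le\varrho\le2^{q+1}).
\end{equation}
If $\mu\in E$, this holds because $|P(\cdot,t,\mu)|\le1$ on $L$, while $V_L$ is
Lipschitz continuous and vanishes at $p(\mu)$. If $\mu\notin E$, then
$\Sigma_{a_*}\subset\Sigma_{\Re\mu}$. For every vector $\eta$ with $|\eta|\le1$, the
polynomial $\zeta\mapsto P(p(\mu)+\zeta^q\eta,\zeta,\mu)$ has degree at most $qn$ and
is bounded by one on $\Sigma_{a_*}$. By \eqref{eq:lens},
\[
 \log|P(y,\zeta,\mu)|\le Cn\varrho^{1/m}
 \qquad\bigl(|\zeta|=\varrho^{1/q},\ |y-p(\mu)|\le\varrho\bigr).
\]
Since $|t|\le\varrho^{1/q}$, the maximum principle in $\zeta$ gives \eqref{eq:growth}.

We deduce that $\varphi(R+n^{-m})\le C$. For $R\le n^{-m}$ this is immediate from
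\eqref{eq:growth}. For $R>n^{-m}$, convexity gives
\[
 \varphi(R+n^{-m})\le\frac{\log(1+n^{-m}/R)}{\log2}\,\varphi(2R)
       \le C\bigl(n^mR\bigr)^{1/m-1}\le C .
\]
By Cauchy's estimate, the derivatives of $P$ with respect to $y$ are at most $Cn^m$ on
$S$. Every point of $S$ has the form $(p(\mu)+t^q\eta,t,\mu)$ with $|\eta|\le1$. For
fixed $\eta$, the polynomial $(t,\mu)\mapsto P(p(\mu)+t^q\eta,t,\mu)$ is bounded by one
on $G$, so its gradient is at most $Cn^2$ there. By the chain rule, the derivatives of
$P$ with respect to $t$ and $\mu$ are also at most $Cn^m$ on $S$. Thus $K$ satisfies
\eqref{eq:markov} with exponent $m$.

\emph{Step 3. The inequality $\gamma^*(K)\le1/m$.}
Fix $0<a<\mu_0<a_*$ and $1/\beta(a)<\alpha<1$. Put
\[
 v(t)=|t|^\alpha\cos\bigl(\alpha(\pi-|\arg t|)\bigr),\qquad
 h(\mu)=\Re\Bigl(i(\mu-\mu_0)-\frac{(\mu-\mu_0)^2}2\Bigr),
\]
where $|\arg t|\le\pi$. The function $v$ is continuous, and it is harmonic off
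$[0,\infty)$. Near each positive real point it is the maximum of two harmonic
functions. So it is subharmonic on $\C$. On $\Sigma_a$ the argument of the cosine lies
between $\alpha\pi\beta(a)/2>\pi/2$ and $\alpha\pi<\pi$. Hence $v(t)\le-c|t|^\alpha$ on
$\Sigma_a$ for some $c>0$. The harmonic function $h$ satisfies
$h(\mu)\le-|\mu-\mu_0|^2/2$ on $\Pi$.

Since $p(\mu_0)\notin\widehat L$, there are a polynomial $F$ and a number
$0<\delta<\mu_0-a$ such that $\Re\bigl(F(y)-F(p(\mu))\bigr)\le-1$ for $y\in L$ and
$|\mu-\mu_0|\le\delta$. For positive constants $A_1,A_2,A_3$ consider the continuous
plurisubharmonic function
\[
 u(y,t,\mu)=|y-p(\mu)|^{\alpha/q}+A_1\Re\bigl(F(y)-F(p(\mu))\bigr)+A_2v(t)+A_3h(\mu).
\]
On the part of $K$ where $|\mu-\mu_0|\le\delta$ we have $t\in\Sigma_a$, so the last two
terms are nonpositive. Choose $A_1$ so large that the sum of the first two terms is
nonpositive on this part of $L\times G$. On $S$ that sum is at most a constant times
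$|t|^\alpha$. So we can choose $A_2$ such that $u\le0$ on this part of $S$. Finally,
choose $A_3$ so large that $u\le0$ on the rest of $K$.

Let $K\subset\{|z|<R_0\}$, where $z=(y,t,\mu)$. Take $\varepsilon>0$ with
$\varepsilon u<\log2$ for $|z|\le3R_0$. The function equal to
$\max\{\varepsilon u,\log(|z|/R_0)\}$ on this ball and to $\log(|z|/R_0)$ outside it is
plurisubharmonic. It is nonpositive on $K$, so it is at most $V_K$. Therefore, for a
fixed unit vector $\eta$ and small $d>0$,
\[
 V_K\bigl(p(\mu_0)+d\eta,0,\mu_0\bigr)\ge\varepsilon\bigl(d^{\alpha/q}-O(d)\bigr)
        \ge\frac\varepsilon2\,d^{\alpha/q}.
\]
The point $(p(\mu_0),0,\mu_0)$ belongs to $K$. Hence $\gamma^*(K)\le\alpha/q$. Letting
$\alpha\downarrow1/\beta(a)$ and then $a\uparrow a_*$, we get $\gamma^*(K)\le1/m$. By
\eqref{eq:reciprocal} and Step~2, $m_*(K)=m$.
\end{proof}

\end{document}
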